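\documentclass{IEEEtran}

\usepackage{amsfonts,amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\def\R{{\mathbb{R}}}
\def\A{{\mathbb{A}}}

\begin{document}

\title{Guesswork, large deviations and a single dominant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why do the moments of guesswork determine its large deviations?
Christiansen and Duffy proved that they do, in the form of a Large
Deviation Principle (LDP) for the scaled logarithm of the number of
guesses needed to find a long password. As the rate function can have
a linear segment, the G\"artner-Ellis theorem does not suffice, and
their proof supplements it with two further arguments.

Here we give a short proof of the full theorem that has no division
into cases, makes no change of measure and quotes no result from large
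deviation theory. Each moment of the guesswork is governed by a single
rank in the guessing order, and every earlier rank is at least as
likely. Minimizing one function of one variable selects a moment for
which these two facts give the lower bound.
\end{abstract}

\section{Introduction}

Suppose that a password $W_k$ consists of $k$ random letters from
$\A=\{1,\ldots,m\}$ and that an attacker tries words from the most
likely to the least. What is the chance that the attack lasts for
about $e^{kx}$ attempts? The rank $G(w)$ of a word $w$ in the
attacker's list, with ties broken arbitrarily, is its guesswork.
Massey \cite{Massey94} initiated its study by comparing its mean with
Shannon entropy. Arikan \cite{Arikan96} found that, for i.i.d.\
letters and $\alpha>0$, the growth rate
\begin{align}
\label{eq:scgf}
\Lambda(\alpha):=\lim_{k\to\infty}\frac1k\log E(G(W_k)^\alpha)
\end{align}
is $\alpha$ times the R\'enyi entropy of order $1/(1+\alpha)$. Malone
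and Sullivan \cite{Malone04} treated Markov sources, Pfister and
Sullivan \cite{Pfister04} reached a wider class of sources and all
$\alpha>-1$, and Hanawal and Sundaresan \cite{Hanawal11} linked the
existence of the limit to the information spectrum.

Christiansen and Duffy \cite{CD13} passed from moments to
probabilities. They assumed that, for $\alpha>-1$, the limit
\eqref{eq:scgf} exists, is continuously differentiable and is given by
specific R\'enyi entropy, and that the probability of the most likely
word has an exponential rate. They concluded that
$\{k^{-1}\log G(W_k)\}$ satisfies a Large Deviation Principle (LDP)
whose rate function is the Legendre-Fenchel transform $\Lambda^*$.

The difficulty is that $\Lambda$ can have a corner at $\alpha=-1$,
which makes $\Lambda^*$ linear on an interval $[0,\gamma]$. The lower
bound in \cite{CD13} consequently has three parts: Baldi's version of
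the G\"artner-Ellis theorem beyond $\gamma$; a comparison that carries
this estimate back to $[0,\gamma]$ when $\Lambda^*$ is finite
somewhere beyond $\gamma$; and an argument by contradiction when it is
not. The only other proof at this generality known to us, Li's
extension to conditional guesswork \cite{Li18}, has the same three
parts. For i.i.d.\ letters there are different proofs by Beirami et
al.\ \cite{Beirami18}, using tilted distributions, and by Girish,
Motter and Telatar \cite{Girish26}, using types.

Here the three parts are replaced by one. Lemma \ref{lem:max} shows
that $E(G(W_k)^\alpha)$ can be exchanged for the maximum over $n$ of
$n^{1+\alpha}P(G(W_k)=n)$. The maximizing rank grows like
$\exp(k\Lambda'(\alpha))$, its probability can be read off from
$\Lambda(\alpha)$, and no earlier rank is less likely. To obtain the
lower bound at $x$ it is therefore unnecessary to solve
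$\Lambda'(\alpha)=x$, which may be impossible. It is enough that
\begin{align}
\label{eq:wish}
\Lambda'(\alpha)>x-\epsilon
\quad\text{and}\quad
(1+\alpha)(\Lambda'(\alpha)-x)<\epsilon .
\end{align}
The proof of Theorem \ref{thm:main} finds such an $\alpha$, whenever
$\Lambda^*(x)<\infty$, by a single minimization. Corollaries
\ref{cor:direct} and \ref{cor:shannon} then recover the two
consequences drawn in \cite{CD13}: an estimate of the probability of
an individual rank, and the connection with Shannon entropy.

Several ingredients have precedents. Using monotonicity to move a
lower bound to earlier ranks is the idea of \cite{CD13}. The harmonic
sum in Lemma \ref{lem:max} is used as in \cite{Arikan96}, and that the
assumption on the most likely word is redundant was noted in
\cite{Li18}. Convergence of subgradients is standard convex analysis
\cite[Section 24]{Rockafellar70}, and perturbing a function so that it
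attains its infimum is familiar from barrier methods and from
Ekeland's principle \cite{Ekeland74}. Our contribution is their
combination, through the dominant rank and \eqref{eq:wish}. No result
from these sources is assumed in proving the LDP.

\section{A Large Deviation Principle}

Write $X_k:=k^{-1}\log G(W_k)\in[0,\log m]$ and
$p_k(n):=P(G(W_k)=n)$ for $1\le n\le m^k$. The function $\Lambda$ in
\eqref{eq:scgf} is the scaled Cumulant Generating Function (sCGF) of
$\{X_k\}$. We need only part of the hypotheses of \cite{CD13}.

\begin{assumption}
\label{ass:1}
The limit $\Lambda(\alpha)$ exists for $\alpha>-1$, and $\Lambda$ is
differentiable on $(-1,\infty)$.
\end{assumption}

The guessing order makes $p_k$ non-increasing. As $[n/2,n]$ contains
at least $n/2$ integers,
\begin{align}
\label{eq:block}
P(n/2\le G(W_k)\le n)\ge\frac n2\,p_k(n).
\end{align}
We first replace each moment by a maximum. For $\alpha\in\R$, set
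\begin{align}
\label{eq:max}
\Lambda_k(\alpha):=\frac1k\log\max_{1\le n\le m^k}n^{1+\alpha}p_k(n).
\end{align}

\begin{lemma}[One rank determines the sCGF]
\label{lem:max}
Under Assumption \ref{ass:1}, for every $\alpha\in\R$ the limit
$\Lambda(\alpha)$ exists and $\Lambda_k(\alpha)\to\Lambda(\alpha)$.
For $\alpha\le-1$ it equals $g_1:=\lim_k k^{-1}\log p_k(1)$, which
also exists.
\end{lemma}
\begin{IEEEproof}
For every $\alpha\in\R$,
\begin{align*}
2^{-1-|\alpha|}e^{k\Lambda_k(\alpha)}
\le E(G(W_k)^\alpha)
\le(1+k\log m)\,e^{k\Lambda_k(\alpha)}.
\end{align*}
For the first inequality, let $n$ attain the maximum in
\eqref{eq:max} and restrict the expectation to the event in
\eqref{eq:block}, where $G(W_k)^\alpha\ge2^{-|\alpha|}n^\alpha$. For
the second, sum $n^\alpha p_k(n)\le e^{k\Lambda_k(\alpha)}/n$ over
$n$. Hence $\Lambda_k(\alpha)-k^{-1}\log E(G(W_k)^\alpha)\to0$, which
settles $\alpha>-1$.

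For $\alpha\le-1$ the maximum is at $n=1$, so
$\Lambda_k(\alpha)=k^{-1}\log p_k(1)$. This converges because, for
every $\delta>0$, it is within $\delta\log m$ of the convergent
sequence $\Lambda_k(-1+\delta)$.
\end{IEEEproof}

The rate function will be
\begin{align*}
\Lambda^*(x):=\sup_{\alpha\in\R}\{\alpha x-\Lambda(\alpha)\}.
\end{align*}
It is convex, lower semi-continuous and, as $\Lambda(0)=0$,
non-negative. It is infinite outside $[0,\log m]$ because
$\Lambda(\alpha)\le\max(0,\alpha\log m)$. Let
$B_\epsilon(x):=(x-\epsilon,x+\epsilon)$.

\begin{theorem}[The Christiansen-Duffy LDP]
\label{thm:main}
Under Assumption \ref{ass:1}, $\{k^{-1}\log G(W_k)\}$ satisfies the
LDP with rate function $\Lambda^*$. That is, for all closed
$C\subset\R$ and open $O\subset\R$,
\begin{align*}
\limsup_{k\to\infty}\frac1k\log P(X_k\in C)&\le-\inf_{x\in C}\Lambda^*(x),\\
\liminf_{k\to\infty}\frac1k\log P(X_k\in O)&\ge-\inf_{x\in O}\Lambda^*(x).
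\end{align*}
\end{theorem}
\begin{IEEEproof}
The upper bound is the usual Chernoff argument. Let
$c<\inf_C\Lambda^*$. For each $x\in C$ there are $\alpha\in\R$ and
$\epsilon>0$ with $\alpha x-|\alpha|\epsilon-\Lambda(\alpha)>c$, so by
Markov's inequality, for large $k$,
\begin{align*}
P(X_k\in B_\epsilon(x))
\le e^{-k(\alpha x-|\alpha|\epsilon)}E(G(W_k)^\alpha)\le e^{-kc}.
\end{align*}
Finitely many of these intervals cover $C\cap[0,\log m]$, and the
bound follows.

For the lower bound, fix $\epsilon>0$ and $x$ with
$\Lambda^*(x)<\infty$, so that $x\ge0$. Since
$\Lambda(\alpha)-\alpha x\ge-\Lambda^*(x)$, the differentiable
function
\begin{align*}
\alpha\mapsto\Lambda(\alpha)-\alpha x+\epsilon\,(\alpha-\log(1+\alpha))
\end{align*}
tends to $+\infty$ at both ends of $(-1,\infty)$. It therefore has a
minimizer $\alpha>-1$, at which
\begin{align}
\label{eq:critical}
\Lambda'(\alpha)=x-\epsilon+\frac{\epsilon}{1+\alpha}>x-\epsilon .
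\end{align}

Let $n_k$ attain the maximum in \eqref{eq:max} for this $\alpha$.
Using $n_k$ as a candidate at $\alpha+h$ gives
\begin{align*}
\Lambda_k(\alpha+h)\ge\Lambda_k(\alpha)+h\,k^{-1}\log n_k
\quad\text{for all }h\in\R.
\end{align*}
By Lemma \ref{lem:max}, any limit point $z$ of the bounded sequence
$k^{-1}\log n_k$ satisfies $\Lambda(\alpha+h)\ge\Lambda(\alpha)+hz$
for all $h$, so $z=\Lambda'(\alpha)$. Thus
$k^{-1}\log n_k\to\Lambda'(\alpha)$ and, by \eqref{eq:max} and
\eqref{eq:critical},
\begin{align*}
\lim_{k\to\infty}\frac1k\log p_k(n_k)
&=\Lambda(\alpha)-(1+\alpha)\Lambda'(\alpha)\\
&=\Lambda(\alpha)-\alpha x-x+\alpha\epsilon\\
&\ge-\Lambda^*(x)-x-\epsilon .
\end{align*}

Put $r_k:=\lceil e^{k(x-\epsilon)}\rceil$. By \eqref{eq:critical},
$r_k\le n_k$ for large $k$, and so, as $p_k$ is non-increasing,
\begin{align}
\label{eq:point}
\liminf_{k\to\infty}\frac1k\log p_k(r_k)\ge-\Lambda^*(x)-x-\epsilon .
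\end{align}
Since $k^{-1}\log r_k\to\max(x-\epsilon,0)\in[x-\epsilon,x]$, for
large $k$ the event $r_k/2\le G(W_k)\le r_k$ implies
$X_k\in B_{2\epsilon}(x)$. Combining \eqref{eq:block} and
\eqref{eq:point},
\begin{align*}
\liminf_{k\to\infty}\frac1k\log P(X_k\in B_{2\epsilon}(x))
\ge-\Lambda^*(x)-2\epsilon .
\end{align*}
If $x\in O$, then $B_{2\epsilon}(x)\subset O$ for all small
$\epsilon$. Letting $\epsilon\downarrow0$ and optimizing over $x\in O$
completes the proof.
\end{IEEEproof}

The shape of $\Lambda^*$ played no part in the proof, and the
description in \cite{CD13} can be read off afterwards. As a finite
limit of convex, non-decreasing functions, $\Lambda$ is convex,
non-decreasing and continuous. Let
$\gamma:=\lim_{\alpha\downarrow-1}\Lambda'(\alpha)$. For
$x\in[0,\gamma]$, the function $\alpha x-\Lambda(\alpha)$ is
non-decreasing up to $\alpha=-1$ and non-increasing thereafter, so
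\begin{align*}
\Lambda^*(x)=-x-g_1\quad\text{for }x\in[0,\gamma].
\end{align*}
If $\Lambda^*$ is affine with slope $\alpha$ on a non-degenerate
interval, then by convex duality every point of that interval is a
subgradient of $\Lambda$ at $\alpha$ \cite[Theorem
23.5]{Rockafellar70}. This forces $\alpha=-1$ and places the interval
in $[0,\gamma]$. Hence $\Lambda^*$ is strictly convex where finite
beyond $\gamma$. Like any lower semi-continuous convex function on
$\R$, it is continuous on the interval where it is finite.

Inequality \eqref{eq:point} concerns one rank rather than a range of
them, so the approximation
$p_k(n)\approx n^{-1}\exp(-k\Lambda^*(k^{-1}\log n))$ of \cite{CD13}
is already at hand. Let $b:=\sup\{x:\Lambda^*(x)<\infty\}$.

\begin{corollary}[The probability of a given rank]
\label{cor:direct}
Under Assumption \ref{ass:1}, for $x\in[0,\log m]$ with $x\ne b$,
\begin{align*}
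\lim_{k\to\infty}\frac1k\log p_k(\lceil e^{kx}\rceil)=-x-\Lambda^*(x).
\end{align*}
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:max} and Lemma \ref{lem:max}, the upper limit is at most
$\Lambda(\alpha)-(1+\alpha)x$ for every $\alpha$, and so at most
$-x-\Lambda^*(x)$. This settles $x>b$. For $x<b$, apply
\eqref{eq:point} with $x+\epsilon<b$ in place of $x$ and let
$\epsilon\downarrow0$, using the continuity of $\Lambda^*$ on $[0,b)$.
\end{IEEEproof}

The point $b$ must be left out. If $m=2$ and $W_k$ is uniform on half
of the words, then $b=\log2$ and $\Lambda^*(b)=0$, but $p_k(2^k)=0$.

Finally, let $H(W_k):=-\sum_np_k(n)\log p_k(n)$ denote the Shannon
entropy of $W_k$.

\begin{corollary}[Log-guesswork and Shannon entropy]
\label{cor:shannon}
Under Assumption \ref{ass:1},
\begin{align*}
\lim_{k\to\infty}\frac1kE(\log G(W_k))
=\Lambda'(0)=\lim_{k\to\infty}\frac1kH(W_k).
\end{align*}
\end{corollary}
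\begin{IEEEproof}
If $\Lambda^*(x)=0$, then $\Lambda(\alpha)\ge\alpha x$ for all
$\alpha$, so $x=\Lambda'(0)$. By the upper bound in Theorem
\ref{thm:main}, the bounded variables $X_k$ converge to $\Lambda'(0)$
in probability, and hence in mean. For the second equality we use the
$\alpha\downarrow0$ form of Arikan's bounds \cite{Arikan96}, which
follows from $np_k(n)\le1$ and Jensen's inequality:
\begin{align*}
0&\le H(W_k)-E(\log G(W_k))\\
&=\sum_{n:\,p_k(n)>0}p_k(n)\log\frac1{np_k(n)}\le\log(1+k\log m).
\end{align*}
Divide by $k$ and let $k\to\infty$.
\end{IEEEproof}

\section{Examples}

\emph{Uniform letters}.

If $W_k$ is uniform on $\A^k$, then $\Lambda(\alpha)=\alpha\log m$ for
$\alpha>-1$ and $\Lambda^*(x)=\log m-x$ on $[0,\log m]$. The whole
rate function is linear, which is the situation handled by
contradiction in \cite{CD13} and \cite{Li18}. Here \eqref{eq:critical}
gives
\begin{align*}
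1+\alpha=\frac{\epsilon}{\log m-x+\epsilon},
\end{align*}
and the dominant rank is the last one, $n_k=m^k$. For $x<\log m$ the
minimizer approaches the corner at $-1$ as $\epsilon\downarrow0$, but
the logarithmic term keeps it where $\Lambda$ is differentiable.

\emph{Nearly uniform words}.

Let $m=3$, and let $W_k$ be uniform on $\{1,2\}^k$ with probability
$1-e^{-k^2}$ and uniform on $\A^k$ otherwise. The second component
affects neither the sCGF nor the specific R\'enyi entropies of
positive order. Thus $\Lambda(\alpha)=\alpha\log2$ for $\alpha>-1$ and
$\Lambda^*$ is infinite beyond $\gamma=\log2$, although all $3^k$
words are possible. In this situation the preprint version of
\cite{CD13} identifies $\gamma$ with the growth rate of the support,
and the example shows that the two can differ. The proof of Theorem
\ref{thm:main} does not refer to the support and needs no adjustment.

\emph{Side information}.

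Suppose that the attacker observes a random variable $Y_k$ and ranks
words by their conditional probabilities. Given $Y_k$, the law of the
number of guesses is non-increasing on $\{1,\ldots,m^k\}$, and
averaging over $Y_k$ preserves this. Lemma \ref{lem:max} and Theorem
\ref{thm:main} use no other property of $p_k$, so they also prove Li's
LDP for conditional guesswork \cite[Theorem 3.3]{Li18}.

\emph{A second corner}.

Differentiability cannot be dropped from Assumption \ref{ass:1}. Let
$m\ge2$, and let $W_k$ be a fixed word with probability $1/2$ and
uniform on $\A^k$ otherwise. Then
$\Lambda(\alpha)=\max(0,\alpha\log m)$, so $\Lambda^*$ vanishes on
$[0,\log m]$. If $0<x-\epsilon<x+\epsilon<\log m$, however, then
$P(X_k\in B_\epsilon(x))\le e^{k(x+\epsilon)}m^{-k}$ decays
exponentially, and the lower bound with rate function $\Lambda^*$
fails.

\end{document}
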